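# The planar Potts model with invisible colours has a first-order transition for every q > 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Enter, Iacobelli and Taati proved that the square-lattice Potts model with $q$ visible and $r$ invisible colours has a first-order transition when $q+r$ is sufficiently large. We prove this for every $q>4$ and every $r\ge0$, which is the optimal range of $q$. For $q\le4$ we prove it whenever $q+r\ge51$. The proof for $q>4$ uses no small parameter, self-duality or integrability.

## 1. Results

The $(q,r)$-Potts model on $\mathbb Z^2$ has spins $\sigma_x\in\{1,\dots,q+r\}$ and Boltzmann weight
$$\exp\Big(\beta\sum_{xy}\mathbf 1[\sigma_x=\sigma_y\le q]\Big).$$
Let $\mu^{\rm free}$ be its free Gibbs state, and let $\mu^j$ be the state with visible boundary colour $j$.

The associated *biased random-cluster model* [1] gives weight $v=e^\beta-1$ to each open edge, $q+r$ to each isolated vertex, and $q$ to every other cluster. It makes sense for real $q\ge1$ and $r\ge0$. Its free and wired measures are $\phi^0_v$ and $\phi^1_v$, and its critical point is
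$$v_c=\inf\{v:\phi^1_v(0\leftrightarrow\infty)>0\}.$$

### Previous results

Tamura, Tanaka and Kawashima [3] introduced the model and observed first-order transitions numerically. Van Enter, Iacobelli and Taati [1,2] proved a first-order transition with $q$-fold symmetry breaking when $q+r$ exceeds an unspecified large constant. To my knowledge, this is still the best rigorous result for $q\ge2$ and $r>0$; see the review [4].

For $r=0$ the transition is continuous when $1\le q\le4$ (Duminil-Copin, Sidoravicius and Tassion [5]). It is discontinuous when $q>4$ (Duminil-Copin, Gagnebin, Harel, Manolescu and Tassion [6], with a short proof by Ray and Spinka [7]). Both discontinuity proofs use the equivalence of the self-dual point with the six-vertex model. That equivalence is lost when $r>0$.

### New results

**Theorem 1.** Let $q>4$ and $r\ge0$ be real. Then $\phi^1_{v_c}(0\leftrightarrow\infty)>0$, and there is $\tau>0$ such that
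$$\phi^0_{v_c}(0\leftrightarrow x)\le e^{-\tau\|x\|_\infty}\qquad\text{for all }x.$$
Moreover, $v_c$ is the unique point at which the pressure is not differentiable.

**Theorem 2.** Let $q\ge1$ and $r\ge0$ be integers with
$$q\ge5\qquad\text{or}\qquad q+r\ge51 .$$
Put $\beta_c=\log(1+v_c)$. The $(q,r)$-Potts model has the following properties.

1. The pressure is differentiable at every $\beta\ne\beta_c$, and not at $\beta_c$.
2. For $\beta<\beta_c$ there is a unique Gibbs state.
3. For $\beta\ge\beta_c$ we have $\mu^j(\sigma_0=j)>\mu^j(\sigma_0=i)$ for all visible $i\neq j$. In particular, $\mu^1,\dots,\mu^q$ are distinct.
4. At $\beta_c$ these states coexist with $\mu^{\rm free}$, which has strictly larger energy density.

The conclusions of Theorem 1 also hold for these parameters.

By [5], the condition $q>4$ cannot be weakened in a statement valid for all $r$. The constant 51 cannot be lowered below 35 (Section 6). For integer parameters, the cases left undecided are $q\in\{2,3,4\}$ with $1\le r\le50-q$. The further assertion in [1] that the order parameter tends to 1 concerns the limit $q+r\to\infty$ and is not extended here.

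### Method and credit

Section 3 shows that at $v_c$ either the transition is first order or there are loops at every scale. It follows the strategy of Duminil-Copin and Tassion [8], including their three-path argument, strip densities and pushing lemma. Their theorem does not cover $r>0$, so we give a full proof.

For $q>4$ we then exclude loops at every scale. The Baxter–Kelland–Wu height function [9] remains reflection positive when $r>0$. This forces its conditional mean to be asymptotically harmonic. But each loop raises the height on average, so above a long open path the mean grows like the logarithm of the distance to the path. A harmonic function cannot do this.

The transfer of harmonicity to conditioned measures by reflection positivity is due to Averous, Duminil-Copin, He, Lammers and Manolescu [10], who start from a known Gaussian limit. We replace that input by Proposition 9. Related spectral arguments appear in [11], which combines axial and diagonal reflections, and in [12]. The bound 51 comes from a chessboard argument in the tradition of Kotecký and Shlosman [13], a route suggested in [2].

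## 2. Preliminaries

Write $\Lambda_n=[-n,n]^2$. Regions are identified with the vertices and edges they contain. Let $\mathcal H(R)$ be the event that the rectangle $R$ has an open left–right crossing. Let $\mathcal O_n$ be the event that $\Lambda_{2n}\setminus\Lambda_n$ contains an open circuit surrounding $\Lambda_n$, and define $\mathcal O_n^*$ likewise for dual-open circuits. Positive constants $c,C$ may change from line to line. They never depend on the scale.

We enlarge the model to a class closed under duality. Fix $v>0$ and $q,a,b\ge1$. Let $E$ be a finite edge set, and let $\eta$ be a configuration that is constant outside a finite set. On configurations equal to $\eta$ off $E$, define
$$\phi_E^\eta(\omega)\propto v^{\#\text{open edges}}\,q^{\#\text{clusters}}\,a^{\#\text{isolated vertices}}\,b^{\#\text{faces with four open edges}},$$
counting only objects that touch $E$. The biased model is the case $a=1+r/q$, $b=1$.

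Given all other edges, the odds that $e=xy$ is open are
$$v\,q^{-\mathbf 1[x\not\leftrightarrow y\text{ off }e]}\,a^{-I}\,b^{J}.\tag{1}$$
Here $I$ counts the endpoints of $e$ whose other three edges are closed. Similarly, $J$ counts the faces at $e$ whose other three edges are open. Formula (1) has the following standard consequences (compare [14]).

**Monotonicity.** The odds are increasing in the configuration. So $\phi_E^\eta$ satisfies the FKG inequality and increases stochastically with $\eta$ and $v$. The monotone limits $\phi^0\le\phi^1$ exist and have all lattice symmetries. The odds are also bounded away from $0$ and $\infty$ (*finite energy*). Comparison with Bernoulli percolation gives $0<v_c<\infty$.

**Duality.** The dual configuration follows the model with parameters $(q/v,q,b,a)$. Free and wired boundary conditions are exchanged.

**Markov property.** If all edges leaving a finite vertex set $V$ are closed, the law in $V$ is $\phi_V^0$, whatever happens outside. Likewise, the law inside an open circuit is wired.

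**Coupling.** Couple $\phi^\eta_{\Lambda_n}\le\phi^1_{\Lambda_n}$ while exploring the boundary cluster of the larger configuration. The two laws agree on the unexplored part. Their restrictions to $\Lambda_m$ therefore differ in total variation by at most
$$\phi^1_{\Lambda_n}(\Lambda_m\leftrightarrow\partial\Lambda_n).\tag{2}$$
Hence $\phi^0=\phi^1$ if $\phi^1$ has no infinite cluster. By duality, the same holds if $\phi^0$ has no infinite dual cluster.

**Pressure.** The pressure is convex in $\log v$ and independent of boundary conditions. Thus $2\phi_v^0(e\text{ open})$ and $2\phi_v^1(e\text{ open})$ are subgradients. As monotone limits, they are left- and right-continuous respectively, so they are the one-sided derivatives. The pressure is therefore differentiable exactly where $\phi^0_v=\phi^1_v$. Such points are dense, so
$$\phi^1_v\le\phi^0_{v'}\qquad(v<v').\tag{3}$$

**Colouring.** For integers $q,r$ we use the following facts from [1, Section 3 and Appendix A.3].

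- The Potts and random-cluster pressures agree, with our normalisation.
- One obtains $\mu^{\rm free}$ from $\phi^0$ by colouring clusters independently. Isolated vertices get a uniform colour and other clusters get a uniform visible colour.
- One obtains $\mu^j$ from $\phi^1$ in the same way, except that infinite clusters get colour $j$.
- Given the spins, an edge joining equal visible colours is open with probability $1-e^{-\beta}$. All other edges are closed.
- If $\phi^1$ has no infinite cluster, the Potts Gibbs state is unique.

**Lemma 3.** Let $I_j\subset V_j$, $1\le j\le m$, be finite vertex sets such that the edges within $V_j$ belong to $E$. Let $A_j$ be an increasing event of the edges within $I_j$. Let $K_j$ be the union of the clusters meeting $I_j$. Then
$$\phi_E^\eta\big(\text{all }A_j\text{ occur, }K_j\subset V_j\text{ for all }j,\text{ the }K_j\text{ are disjoint}\big)\le\prod_j\phi^0_{V_j}(A_j).$$

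*Proof.* Reveal $K_1,\dots,K_{j-1}$ and all clusters meeting the complement of $V_j$. On the remaining set $V'\subset V_j$, the law is $\phi^0_{V'}\le\phi^0_{V_j}$. The requirements for index $j$ imply that $I_j\subset V'$ and that $A_j$ occurs. Now induct on $j$. ∎

## 3. A dichotomy at the critical point

**Proposition 4.** Let $q,a,b\ge1$ and $v=v_c$. One of the following holds.

- **(D)** For some $\tau>0$, we have $\phi^0(x\leftrightarrow y)\le e^{-\tau\|x-y\|_\infty}$ for all $x,y$. The same bound holds for dual connections under $\phi^1$.
- **(C)** For some $c>0$, each of $\mathcal O_n$ and $\mathcal O^*_n$ has probability at least $c$. This holds for all $n\geq1$ and all boundary conditions on the set of edges of $\Lambda_{2n}$ not in $\Lambda_n$.

### 3.1. From arms to long crossings

**Lemma 5.** Let $U$ be the closed region bounded by a simple lattice circuit, divided into consecutive arcs $W,B,W',T$ of positive length. Assume that a lattice symmetry of $U$ maps $\{W,W'\}$ to $\{B,T\}$. Let $X_1,X_2,X_3$ be disjoint subarcs of $B$, possibly single vertices, ordered from $W$ to $W'$.

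A *crossing* is a path in $U$ from $B$ to $T$ that meets $B\cup T$ only at its ends. Let $\mathcal C$ be the event that an open crossing starts from each $X_i$. Let $\mathcal B$ be the event that two of the $X_i$ are connected in $U$.

Let $\nu=\phi_E^\eta$, where all edges of $U$ lie in $E$, except that $W$ may instead be fixed open. Then
$$\nu(\mathcal B)\ge\frac{\nu(\mathcal B\cup\mathcal C)^2}{4q}.$$

*Proof.* For opposite arcs $P,P'$, let $\nu^{P,P'}$ be the measure in $U$ with $P\cup P'$ open and all edges outside $U$ closed. By symmetry,
$$m:=\nu^{W,W'}(W\leftrightarrow W')=\nu^{B,T}(B\leftrightarrow T).$$

We first show that $\nu(\mathcal B)\ge m\,\nu(\mathcal C)$. Suppose that open crossings start from $X_1$ and $X_3$. Let $\gamma_1$ be the one from $X_1$ closest to $W$, and $\gamma_3$ the one from $X_3$ closest to $W'$. If they meet, $\mathcal B$ occurs.

Otherwise let $D$ be the set of edges of $U$ between them and not on them. The pair $(\gamma_1,\gamma_3)$ is determined by the edges outside $D$. Condition on those edges. By (1), the law on $D$ dominates $\nu^{W,W'}(\,\cdot\mid U\setminus D\text{ open})$, because in the latter measure the fixed open edges affect the odds only through $\gamma_1$ and $\gamma_3$. A connection from $W$ to $W'$ joins $\gamma_1$ to $\gamma_3$ in $D$. So, by FKG, these paths are joined with conditional probability at least $m$.

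Next we show that $\nu(\mathcal C\setminus\mathcal B)\le qm$. Reveal the clusters, within $U$, of the vertices of $W\cup W'$. Let $D$ now be the set of unrevealed edges of $U$ not on $B\cup T$, and condition on all other edges. On $\mathcal C\setminus\mathcal B$, the crossing from $X_2$ lies in $D$.

Compare the conditional law with the measure on $D$ in which $B\cup T$ is open and counted as one cluster, and all other edges are closed. In the conditional law:

- an open path can leave $D$ only at a vertex of $B\cup T$;
- if a face at an edge of $D$ has its other three edges open, then all its edges lie in $D\cup B\cup T$.

By (1), the comparison measure is therefore larger. Undoing the identification of $B$ with $T$ costs a factor at most $q$. The resulting measure is dominated by $\nu^{B,T}$. This proves the second bound.

The two bounds give $\nu(\mathcal C\setminus\mathcal B)^2\le q\,\nu(\mathcal B)$. Hence $\nu(\mathcal B\cup\mathcal C)\le2\sqrt{q\,\nu(\mathcal B)}$. ∎

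Fix an integer $k\ge1$ and put $S_j=\{jk,\dots,jk+k-1\}\times\{0\}$. We use two kinds of events.

- The *arm* event $\mathcal A_j$ asks for an open path that starts in $S_j$, then stays in $\{y>0\}$, and reaches $\ell^\infty$-distance $20k$ from $(jk,0)$.
- The *bridge* event $\mathcal B_{i,j}$ asks that $S_i\leftrightarrow S_j$ in $[(i-40)k,(i+40)k]\times[0,20k]$.

If $d\ge2$, paths realising $\mathcal B_{i,i+d}$ and $\mathcal B_{i+1,i+1+d}$ intersect, because their endpoints interlace. Consecutive translates of a bridge therefore form a long horizontal crossing.

**Lemma 6.** Let $\nu=\phi_E^\eta$ with $E\supset[-20k,20k]\times[0,20k]$. Suppose that $\nu(\mathcal A_j)\ge\delta$ for all $|j|\le6$. Then $\nu(\mathcal B_{i,j})\ge c\delta^6$ for some $i,j\in[-6,6]$ with $j\ge i+2$.

*Proof.* For $j\in\{-2,0,2\}$ let $R_j=[(j-6)k,(j+6)k]\times[0,18k]$. An arm from $S_j$ first hits the top, the left or the right side of $R_j$. For each $j$, one of these three increasing events has probability at least $\delta/3$.

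If it is the top for all three $j$, apply FKG and Lemma 5 in the square $[-9k,9k]\times[0,18k]$.

Otherwise suppose it is the right side for some $j$; the left side is treated in the same way. Let $\gamma$ be the highest open path in $R_j$ from $S_j$ to the right side that meets the axis and that side only at its ends. By FKG, with probability at least $\delta^3/3$, the path $\gamma$ exists and $\mathcal A_{j+2}\cap\mathcal A_{j+4}$ occurs.

Let $W=\gamma$, and let $B$ be the segment from the start of $\gamma$ to $((j+6)k,0)$. Let $T$ and $W'$ be the mirror images of $W$ and $B$ in the line $x=(j+6)k$. These four arcs bound a symmetric region $U$. The value of $\gamma$ does not depend on the edges of $U\setminus\gamma$.

Take $X_1$ to be the start of $\gamma$, and take $X_2=S_{j+2}$ and $X_3=S_{j+4}$. Since $U\subset[(j-6)k,(j+18)k]\times[0,18k]$, arms from $X_2$ and $X_3$ must hit $W\cup T$. So they force $\mathcal B\cup\mathcal C$. Apply Lemma 5 conditionally on $\gamma$ and the edges outside $U$, and average using Jensen's inequality. ∎

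**Lemma 7.** Let $v=v_c$. For every integer $t\ge2$ there are arbitrarily large $N$ with
$$\phi^1_{\Lambda_{4N}}\big(\mathcal H([-N,N]\times[-t,t])\big)\ge e^{-CN/t}.$$
The same holds for the dual model.

*Proof.* For each integer $M\ge3$,
$$\inf_n\phi^1_{\Lambda_{Mn}}(\Lambda_n\leftrightarrow\partial\Lambda_{2n})>0.\tag{4}$$
Indeed, suppose this probability is less than $\delta$ for some $n$. The same is then true for some $v>v_c$. Under $\phi_v^1$, any $l$ translates of the event with disjoint surrounding boxes occur together with probability at most $\delta^l$. If $\delta$ is small in terms of $M$, a Peierls count of paths of $n$-blocks excludes an infinite cluster. This contradicts $v>v_c$.

For the dual model, the same reasoning gives exponential decay of dual connections at some $v<v_c$. That forces an infinite primal cluster, which is again a contradiction. From here on we use only (4).

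Take $n=20k$. The event in (4) implies one of boundedly many translates or rotations of $\mathcal A_0$. Shrinking a wired box increases the measure, and $M$ is arbitrary. So lower bounds of the form (4) pass from an increasing event to its rotations and its translates by $O(k)$. Thus Lemma 6 gives a bridge with probability bounded below, uniformly in $k$, in each large wired box $\Lambda_{Mk}$.

For a given $n$, boundedly many translates and rotations of a bridge with $k=\lfloor n/200\rfloor$ imply $\mathcal O_n$. By FKG, and finite energy for small $n$,
$$\inf_n\phi^1_{\Lambda_{20n}}(\mathcal O_n)>0.\tag{5}$$

Now let $n=\lfloor t/2\rfloor$ and $N=8^in$. For $m=n,8n,\dots,N$, put
$$\mathcal J_m=\bigcap_{|j|\le N/m}\big(\mathcal O_m+(jm,0)\big),\qquad x_m=-\log\phi^1_{\Lambda_{4N}}(\mathcal J_m).$$
By (5), $x_N\le C$.

Split the annuli of $\mathcal J_{8m}$ into five classes according to $j$ modulo 5. Within one class, the boxes $\Lambda_{16m}+(8jm,0)$ are disjoint. Condition on their outermost open circuits. By (5), inside each circuit the nine events $\mathcal O_m+((8j+l)m,0)$, $|l|\le4$, all occur with probability at least $c$. Combining the five classes by FKG gives
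$$x_m\le5x_{8m}+CN/m.$$
Since $5<8$, iteration yields $x_n\le CN/n$. Neighbouring circuits in $\mathcal J_n$ intersect, so $\mathcal J_n$ implies the required crossing. ∎

### 3.2. Crossing costs in strips

For integers $1\le s\le w$ define
$$\tau(s,w)=\lim_{L\to\infty}-\frac1L\log\phi^0_{[0,L]\times[-w,w]}\big(\mathcal H([0,L]\times[-s,s])\big).$$
We call $[0,L]\times[-s,s]$ the *core* of the strip. The limit exists by subadditivity, since FKG lets us join two crossings by opening a vertical segment. It is finite and nonincreasing in $s$ and $w$. Define $\tau^*(s,w)$ in the same way for the dual model.

**Lemma 8.** At $v_c$ the following hold.

(a) For $t\ge2$, we have $\tau(t,w+s+2t)\le\tau^*(s,w)+C/t$. The same holds with $\tau$ and $\tau^*$ exchanged.

(b) For each $n\ge20$, at least one of the following inequalities holds:
$$\tau(n,22n)\le\tau(n,41n)+C/n,\qquad \tau^*(n,22n)\le\tau^*(n,41n)+C/n.$$

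*Proof of (a).* Take $N$ from Lemma 7 and work under $\phi^1_{\Lambda_{3N}}$. Put $d=2w+4t$ and $J=\lfloor N/d\rfloor$. By FKG, the rectangles
$$I_j=[-N,N]\times[jd-t,jd+t],\qquad 0\le j\le J,$$
are all crossed with probability at least $e^{-C(J+1)N/t}$.

Between $I_j$ and $I_{j+1}$ place a dual strip of half-width $w$. Centre it at height $jd+w+2t+\frac12$ and let it span $|x|\le N+\frac12$. Given all other edges, its core of half-width $s$ is dual-crossed with probability at least $e^{-2N(\tau^*(s,w)+o(1))}$.

Finally, close the horizontal edges leaving $[-N,N]\times[-N,2N]$. This costs a factor $e^{-CN}$ and preserves all these crossings.

For $0<j<J$, the clusters meeting $I_j$ now lie in $\{|x|\le N,\ |y-jd|\le w+s+2t\}$. They are disjoint for different $j$. By Lemma 3,
$$2N(J-1)\big(\tau(t,w+s+2t)+o(1)\big)\le 2NJ\big(\tau^*(s,w)+o(1)\big)+\frac{C(J+1)N}t+CN.$$
Divide by $2NJ$ and let $N\to\infty$.

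*Proof of (b).* Let $\psi_M$ be the measure in which the edges of $[-M,M]\times[-M,0]$ are open, the other edges of $[-M,M]\times[0,40n]$ are random, and all remaining edges are closed. These measures increase to a limit $\psi$. It satisfies FKG and is invariant under horizontal translations.

Consider arms based on the line $y=20n$, with $k=\lfloor n/20\rfloor$. Let $R=[0,L]\times[20n,21n]$ with $L\ge n$.

*Case 1: $\psi(\mathcal A_0)\le\frac12$.* By FKG, $R$ has no open vertical crossing with $\psi$-probability at least $e^{-CL/n}$.

In the free strip $[0,L]\times[-41n,41n]$, condition on all edges in $\{y\le n\}$. The rest, shifted down by $n$, is dominated by $\psi$. So with conditional probability at least $e^{-CL/n}$, the core is not connected to height $22n$. Repeat this below the core. Lemma 3 with $m=1$ gives the first inequality.

*Case 2: $\psi(\mathcal A_0)>\frac12$.* Lemma 6 applies to $\psi_M$ for large $M$. So some bridge has $\psi$-probability at least $c$, and FKG gives $\psi(\mathcal H(R))\ge e^{-CL/n}$.

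Consider the free dual strip with heights in $[\frac12,82n+\frac12]$. All primal edges outside it are open. Given the primal edges not contained in $\{y\le40n\}$, which include those determining the dual core, the rest dominates $\psi$. So with conditional probability at least $e^{-CL/n}$, a primal crossing keeps the dual clusters of the core above height $20n$. Repeat this above the core. Lemma 3 for the dual model gives the second inequality. ∎

### 3.3. Proof of Proposition 4

Put $X(n)=\max\{\tau(n,41n),\tau^*(n,41n)\}$. Letting $t\to\infty$ in Lemma 8(a) shows that
$$\tau_\infty:=\inf\tau=\inf\tau^*=\lim_{n\to\infty}X(n).$$

Let $20\le t\le n\le3t/2$. Apply Lemma 8(b) once and Lemma 8(a) twice. Since $23n+5t\le41t$, this gives $X(t)\le X(n)+C/t$. Summing along a geometric sequence of scales yields
$$X(n)\le\tau_\infty+C/n\qquad(n\ge20).\tag{6}$$

**Suppose that $\tau_\infty>0$.** Let $x\neq0$, and assume by symmetry that $x_1=\|x\|_\infty$. Reflect the event $\{0\leftrightarrow x\text{ in }\Lambda_M\}$ successively in the vertical lines through $(jx_1,0)$. The reflected connections form a long crossing. By FKG,
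$$\tau_\infty\le\tau(M,M)\le-x_1^{-1}\log\phi^0_{\Lambda_M}(0\leftrightarrow x).$$
Let $M\to\infty$, and repeat for the dual model. This gives (D).

**Suppose that $\tau_\infty=0$.** Then $X(n)\le C/n$ by (6). Call a translate of $[0,100n]\times[-41n,41n]$ a *block*. Let $g$ be the probability that a block has no open horizontal crossing when its vertical sides are open and all edges outside it are closed.

Stack disjoint blocks in a wired vertical strip of width $100n$. A long dual vertical crossing prevents every block from being crossed. For each block, this has conditional probability at most $g$. Hence
$$g\ge e^{-(82n+1)X(n)}\ge c.$$

Now place $2m+1$ blocks side by side to form a free horizontal strip. With probability at least $e^{-Cm-o(m)}$, the cores of half-width $n$ of all even blocks are crossed.

Condition on everything except the edges of one odd block that are not on its vertical sides. That block is uncrossed with probability at least $g$. Indeed, opening its sides increases the measure, and the two sides cannot be connected outside the block. Applying this to every odd block, and then Lemma 3, gives
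$$\phi^0_{[-100n,200n]\times[-41n,41n]}\big(\mathcal H([0,100n]\times[-n,n])\big)^m\ge g^{m+1}e^{-Cm-o(m)}.$$

The crossing probability on the left is therefore at least $c$. Boundedly many translates and rotations of this event build a circuit in an annulus a large constant factor bigger. By FKG and monotonicity, the resulting bound holds for all boundary conditions. The dual case is identical, and finite energy handles small scales. This gives (C). ∎

## 4. Reflection positivity implies harmonicity

Call $f:\mathbb Z^2\to\mathbb R$ *neutral* if it has finite support and sum zero. Write $h(f)=\sum_xf(x)h(x)$. For $\varphi\in C_c^\infty(\mathbb R^2)$ put $\varphi_n(x)=\varphi(x/n)$. On lattice functions, $\Delta$ is the discrete Laplacian. A *mirror* is a coordinate axis or a diagonal through the origin.

**Proposition 9.** Let $h$ be a random real function on $\mathbb Z^2$, defined up to an additive constant, with bounded increments. Assume that its law has all lattice symmetries. Assume also that
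$$\mathbb E[h(f)\,h(f\circ\theta)]\ge0$$
whenever $\theta$ is the reflection in a mirror and $f$ is neutral and supported on one closed side of that mirror. If $\varphi,\varphi'\in C_c^\infty(\mathbb R^2)$ have disjoint supports, then
$$\mathbb E[h(\Delta\varphi_n)\,h(\Delta\varphi'_n)]\longrightarrow0.$$

*Proof.* **Step 1: regularisation.** Call $K:\mathbb Z^2\to\mathbb R$ *admissible* if it has three properties:

- it has the symmetries of the square;
- it is positive definite;
- for every mirror, the kernel $K(x-\theta y)$ is positive semidefinite on each closed side.

Products of admissible functions are admissible by Schur's theorem.

Let $\Gamma(x)=\mathbb E(h(x)-h(0))^2$. For neutral $f,g$,
$$\mathbb E[h(f)h(g)]=-\tfrac12\sum_{x,y} f(x)g(y)\Gamma(x-y).$$
By Schoenberg's theorem, $e^{-\varepsilon\Gamma}$ is admissible for every $\varepsilon>0$.

The massive Green function $G_m=(m^2-\Delta)^{-1}(0,\cdot)$ is also admissible, by the Markov property of the massive free field. It decays exponentially. By recurrence, $G_m(x)/G_m(0)\to1$ as $m\to0$. Choose $m=m(\varepsilon)$ so that this ratio is within $\varepsilon^2$ of 1 for $|x|\le1/\varepsilon$. Set
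$$K_\varepsilon=e^{-\varepsilon\Gamma}\,\frac{G_m}{G_m(0)},\qquad S_\varepsilon(p)=\frac1{8\pi^2\varepsilon}\sum_xK_\varepsilon(x)e^{ip\cdot x}.$$

The function $S_\varepsilon$ is smooth and strictly positive, being a multiple of the convolution of $\widehat G_m$ with a probability measure. For neutral $f,g$,
$$\mathbb E[h(f)h(g)]=\lim_{\varepsilon\to0}\int_{[-\pi,\pi]^2}\hat f\,\overline{\hat g}\,S_\varepsilon\,dp.\tag{7}$$
In particular, with $\mathcal E(p)=4-2\cos p_1-2\cos p_2$, we have $\int\mathcal ES_\varepsilon\le C$ for small $\varepsilon$.

**Step 2: concavity.** Fix $p_2$ and put $c_j=\sum_yK_\varepsilon(j,y)e^{ip_2y}$. Testing reflection positivity against truncated plane waves shows that $(c_{i+j})_{i,j\ge0}$ is positive semidefinite. The $c_j$ decay exponentially. By Hamburger's theorem, $c_j=\int\rho^j\,d\sigma(\rho)$ for a positive measure $\sigma$ compactly supported in $(-1,1)$. Summing the Fourier series gives
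$$8\pi^2\varepsilon\,S_\varepsilon(p)=\int\frac{d\sigma(\rho)}{A_\rho},\qquad A_\rho=\frac{1+\rho^2-2\rho\cos p_1}{1-\rho^2}.$$

By Cauchy–Schwarz, the reciprocal of this integral equals
$$\min\Big\{\int w^2A_\rho\,d\sigma:\ \int w\,d\sigma=1\Big\}.$$
This is a minimum of affine functions of $\cos p_1$. Hence $1/S_\varepsilon$ is concave in $\cos p_1\in[-1,1]$ for fixed $p_2$. The same holds with the coordinates exchanged.

The same statement holds in the coordinates $(\alpha_1,\alpha_2)$ given by $p=(\alpha_1+\alpha_2,\alpha_1-\alpha_2)$. To see this, apply the argument to
$$K'(s,t)=K_\varepsilon\Big(\frac{s+t}2,\frac{s-t}2\Big),$$
extended by zero when $s+t$ is odd. Its reflected kernel splits into two blocks according to parity. Both blocks are positive semidefinite by diagonal reflection positivity.

**Step 3: compactness.** Concavity and positivity have two consequences:

- $(1-\cos p_1)S_\varepsilon$ is nondecreasing in $p_1\in[0,\pi]$;
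- $|\partial_{p_1}\log S_\varepsilon|\le2/|\sin p_1|$.

The same is true for $p_2$, $\alpha_1$ and $\alpha_2$. At each $p$, one of the pairs $(p_1,p_2)$ and $(\alpha_1,\alpha_2)$ has both entries at least $c|p|$ in absolute value. Therefore
$$|\nabla\log S_\varepsilon(p)|\le C/|p|\qquad(0<|p|\le1).\tag{8}$$

Together with $\int\mathcal ES_\varepsilon\le C$, this bounds $S_\varepsilon$ on the unit circle. Monotonicity along an axis, followed by (8) along circles, gives $S_\varepsilon(p)\le C/|p|^2$ for $|p|\le1$.

Along a subsequence, $S_\varepsilon$ therefore converges locally uniformly on the punctured unit disc to a function $S$. Either $S\equiv0$, or $S>0$ and $S$ inherits the concavity, the monotonicity and the Lipschitz bound (8).

**Step 4: $|p|^2S(p)$ has a limit at $0$.** By monotonicity, $A=\lim_{t\to0}t^2S(t,0)$ exists. If $A=0$, then (8) gives $|p|^2S(p)\to0$. So suppose $A>0$.

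By (8), the functions $p\mapsto A/(\delta^2S(\delta p))$ are locally uniformly precompact on $\mathbb R^2\setminus\{0\}$ as $\delta\to0$. Let $D$ be any subsequential limit. It has the following properties.

- On the axes, $D=|p|^2$.
- On the diagonals, $D=B|p|^2$ for some $B>0$, by monotonicity in $\alpha_1$.
- For fixed $p_2\ne0$, $D$ is concave in $p_1^2$. The same holds in coordinates rotated by $\pi/4$.
- For fixed $p_2$, $D(p)/p_1^2\to1$ as $p_1\to\infty$, by (8). In the rotated coordinates, the limit is $B$.

A concave function on $[0,\infty)$ with asymptotic slope 1 has slope at least 1 everywhere. So
$$D(p)\ge D(0,p_2)+p_1^2=|p|^2,$$
which gives $B\ge1$. In the rotated coordinates, the same argument gives $D\ge B|p|^2$, so $B\le1$.

Thus, for $p_2\neq0$, the function $D-|p|^2$ is nonnegative and concave in $p_1^2\in[0,\infty)$. It vanishes at the interior point $p_1^2=p_2^2$, so it vanishes identically. Hence $D=|p|^2$. In all cases we have shown that $\mathcal E(p)S(p)\to A$ as $p\to0$.

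**Step 5: conclusion.** Summation by parts gives
$$|\hat\varphi_n(p)|+|\hat\varphi'_n(p)|\le Cn^2(1+n|p|)^{-3}.$$
Apply (7) with $f=\Delta\varphi_n$ and $g=\Delta\varphi'_n$. The region $|p|>1$ contributes $O(n^{-2})$, uniformly in $\varepsilon$. By dominated convergence, first in $\varepsilon$ and then after rescaling $p$ by $n$,
$$\mathbb E[h(\Delta\varphi_n)h(\Delta\varphi'_n)]=\int_{|p|\le1}\mathcal E^2\hat\varphi_n\overline{\hat\varphi'_n}\,S\,dp+o(1)=A\int_{[-\pi,\pi]^2}\mathcal E\hat\varphi_n\overline{\hat\varphi'_n}\,dp+o(1).$$
The last integral equals $-4\pi^2\sum_x\Delta\varphi_n(x)\varphi_n'(x)$. It vanishes for large $n$ because the supports are disjoint. ∎

## 5. Alternative (C) is impossible for q > 4

Let $q>4$, $a\ge1$, $b=1$ and $v=v_c$. Assume (C) for a contradiction.

The quantity (2) is then at most $C(m/n)^c$. So $\phi^0=\phi^1=:\phi$, and all primal and dual clusters are almost surely finite. Estimates that are uniform in boundary conditions pass to $\phi$, conditioned on any local event outside the region concerned.

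### 5.1. The height function

To each edge $e=xy$, with dual edge $e^*=x^*y^*$, associate the square *tile* with diagonals $e$ and $e^*$. In the tile draw two quarter-circles joining midpoints of adjacent sides. Centre them at $x^*,y^*$ if $e$ is open, and at $x,y$ if $e$ is closed. These arcs form the loops that separate primal from dual clusters.

Write $\sqrt q=2\cosh\lambda$ with $\lambda>0$. Given $\omega$, give the loops $\ell$ independent signs $\xi_\ell=\pm1$, with probabilities $e^{\pm\lambda}/\sqrt q$. Let $h$ increase by $\xi_\ell$ on entering $\ell$. This defines $h$ on vertices and dual vertices, up to a constant. Its increments are bounded and its law has all lattice symmetries. Note that
$$\mathbb E\,\xi_\ell=\tanh\lambda>0.$$

**Lemma 10.** Let $\theta$ be the reflection in a mirror. Let $f$ be neutral and supported on one closed side of the mirror. Let $F$ be a local event of the edges on the other closed side. Then
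$$\mathbb E[\mathbf 1_F\,h(f)]^2\le\mathbb E[h(f)\,h(f\circ\theta)].$$

*Proof.* First work under $\phi^0_{\Lambda_N}$. Fix $h=0$ at dual vertices outside $\Lambda_N$, and $h=1$ at vertices outside $\Lambda_N$. By Euler's formula, the weight of $(\omega,\xi)$ is proportional to
$$(v/\sqrt q)^{|\omega|}\,a^{\#\text{isolated vertices}}\prod_\ell e^{\lambda\xi_\ell}.$$

Orient each loop with the higher side on its left. Its number of left quarter-turns minus its number of right quarter-turns is $4\xi_\ell$. An arc turns left exactly when its centre is on the higher side.

The signs correspond bijectively to functions $h$ that change by $\pm1$ along the sides of tiles and are constant across open and dual-open edges. So the weight of $(\omega,h)$ is proportional to
$$\prod_et_e\ \prod_x\big(1+(a-1)\mathbf 1[x\text{ isolated}]\big),$$
where
$$t_e=\begin{cases}(v/\sqrt q)\,\mathbf 1[h_x=h_y]\,e^{\lambda(h_{x^*}+h_{y^*}-h_x-h_y)/4}&\text{if }e\text{ is open},\\[2pt] \mathbf 1[h_{x^*}=h_{y^*}]\,e^{\lambda(h_x+h_y-h_{x^*}-h_{y^*})/4}&\text{if }e\text{ is closed.}\end{cases}$$

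For each vertex on the mirror, expand its factor by introducing a mark. A marked vertex has weight $a-1\ge0$ and forces its four edges to be closed. Let $\Sigma$ consist of the marks and all heights on the mirror. If the mirror is an axis, add to $\Sigma$ the states of the edges on it, and the common value $h_{x^*}=h_{y^*}$ at each such edge that is closed.

Given $\Sigma$, the weight is a product of a function of one side and the same function of the reflected other side. Indeed, a diagonal cuts no tile. An axis cuts only the tiles of its own edges, and given $\Sigma$ their weights factorise.

Hence, for real functions $G,G'$ of one closed side,
$$\mathbb E[G\cdot(G'\circ\theta)]=\mathbb E\big[\mathbb E[G\mid\Sigma]\,\mathbb E[G'\mid\Sigma]\big].$$
Cauchy–Schwarz gives the inequality in finite volume. All loops are finite under $\phi$, so the joint law of $\omega$ and the increments of $h$ converges locally as $N\to\infty$. ∎

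In particular, $h$ satisfies the hypotheses of Proposition 9. Combining that proposition with Lemma 10 gives, for every $\varphi\in C_c^\infty(\{y>0\})$,
$$\sup_F\big|\mathbb E[\mathbf 1_F\,h(\Delta\varphi_n)]\big|\longrightarrow0.\tag{9}$$
The supremum is over local events of the edges in $\{y\le0\}$.

### 5.2. The mean height above a long open path

Let $W\ge100$ and $L\ge10W$ be integers, and let $n$ be a large power of 2. Put
$$F=\bigcap_{|j|\le L}\big(\mathcal O_n+(jn,-2n)\big).$$
This event depends only on edges in $\{y\le0\}$. By FKG, $\phi(F)\ge c^{2L+1}$. Write $\mathbb E_F$ for expectation given $F$.

On $F$, all the circuits belong to one cluster $\mathcal K$. This cluster crosses $[-Ln,Ln]\times[-4n,0]$ horizontally. For a vertex $z=(x,y)$ with $|x|\le2Wn$ and $3n\le y\le2Wn$, define three counts:

- $N_0(z)$ is the number of loops that surround $z$ and lie in $z+\Lambda_n$;
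- $N_+(z)$ is the number of other loops that surround $z$ but not $\mathcal K$;
- $N_-(z)$ is the number of loops that surround $\mathcal K$ but not $z$.

The unconditional mean $\kappa_n=\mathbb EN_0(z)$ does not depend on $z$. Set
$$u(z)=\mathbb E_F[N_0(z)+N_+(z)-N_-(z)]-\kappa_n.$$
For neutral $f$ supported on such vertices,
$$\mathbb E_F[h(f)]=\tanh\lambda\,\sum_zf(z)u(z).\tag{10}$$

**Lemma 11.** There are $c,C>0$, independent of $W$ and $n$, such that for a suitable $L=L(W)$ and all these $z$,
$$c\log(y/n)-C\le u(z)\le C\log(y/n).$$

*Proof.* **Large clusters.** Let $Z(p,m)$ be the number of clusters of the restriction of $\omega$ to $p+\Lambda_{2m}$ that join $p+\Lambda_m$ to the boundary. Explore the clusters meeting $p+\Lambda_m$ one at a time.

At every stage, and for every boundary condition, the conditional probability of finding a further such cluster is at most
$$\phi^1_{\Lambda_{2m}}(\Lambda_m\leftrightarrow\partial\Lambda_{2m})\le1-c.$$
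Indeed, once the exterior is opened, closing the explored clusters does not change the odds (1) of the remaining edges. So $Z$ has a geometric tail, uniformly in boundary conditions. It follows that
$$\mathbb E_F\,Z(p,m)^2\le C\qquad\text{if }p+\Lambda_{2m}\subset\{y>0\}\ \text{ or }\ m\le n.\tag{11}$$

The first case is immediate. In the second, the box meets boundedly many of the annuli defining $F$. Let $F'$ be the intersection of the events for the other annuli. FKG gives $\phi(F)\ge c\,\phi(F')$, and hence $\mathbb E_FZ^2\le C\,\mathbb E[Z^2\mid F']\le C$.

Each loop follows one primal cluster at distance less than 1. A cluster borders at most two loops surrounding a given vertex. For $m\ge3$ this gives the following bound:

> (∗) At most $4Z(p,m)$ loops surround $z$ or $\mathcal K$, meet $p+\Lambda_{m-1}$, and have $\ell^\infty$-diameter at least $5m$.

**Small loops.** For dyadic $m$ with $64\le m\le n$, let $M_m$ count the loops around $z$ that lie in $z+\Lambda_m$ but not in $z+\Lambda_{m/2}$. Cover $z+\Lambda_m$ by boundedly many boxes of radius $m/16-1$. The counting in (∗) shows that $M_m$ has bounded second moment under both $\phi$ and $\phi(\cdot\mid F)$.

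By (2), the two laws of $M_m$ differ in total variation by at most $C(m/n)^c$. By Cauchy–Schwarz, their means differ by at most $C(m/n)^{c/2}$. Only boundedly many loops lie in $z+\Lambda_{32}$. Summing over $m$ gives
$$|\mathbb E_FN_0(z)-\kappa_n|\le C.\tag{12}$$

**Upper bound for large loops.** The vertical segment $I$ from $z$ to $(x,-4n)$ meets $\mathcal K$. So every loop counted by $N_+$ or $N_-$ meets $I$. If it does so at $p$, its diameter is at least $\max(n,|p-z|)$.

For a vertex $p=(x,t)\in I$ put
$$m(p)=\Big\lfloor\tfrac1{10}\max\{n,\min(t,y-t)\}\Big\rfloor.$$
At most $C\log(y/n)$ of the boxes $p+\Lambda_{m(p)-1}$ suffice to cover $I$. Each satisfies the hypothesis of (11). A counted loop meeting $I$ in such a box has diameter at least $5m(p)$. By (∗),
$$\big(\mathbb E_F(N_++N_-)^2\big)^{1/2}\le C\log(y/n).\tag{13}$$

**Loops around $\mathcal K$.** An open circuit in $\Lambda_{Ln}$ that surrounds $\Lambda_{2Wn}$ belongs to $\mathcal K$, and so forces $N_-(z)=0$. By FKG and (C), the conditional probability given $F$ that no such circuit exists is at most $C(W/L)^c$. By (13) and Cauchy–Schwarz, we can choose $L=L(W)$ so that
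$$\mathbb E_FN_-(z)\le1.\tag{14}$$

**Lower bound.** Let $m=4^in$ with $i\ge0$ and $4m<y$. Given $F$, both $z+\mathcal O_m$ and $z+\mathcal O^*_{2m}$ occur with probability at least $c$. In that case a loop between the two circuits is counted by $N_+(z)$. Different $i$ give different loops. Thus
$$\mathbb E_FN_+(z)\ge c\log(y/n)-C.$$
Together with (12)–(14), this proves the lemma. ∎

### 5.3. The contradiction

Fix a smooth function $\rho\ge0$ supported in $[4,5]$, with integral 1. Fix a smooth $\chi:\mathbb R\to[0,1]$ supported in $[-1,1]$ and equal to 1 on $[-\frac12,\frac12]$. Let $Y\ge10$ be an integer and put $W=Y^2$.

Define $g$ by $g=0$ on $(-\infty,4]$ and
$$g''(y)=\rho(y)-\rho(y-Y).$$
Then $0\le g\le Y$, and $g=Y$ on $[Y+5,\infty)$. Put
$$\varphi(x,y)=\chi(x/W)\,\chi(y/W)\,g(y).$$
Its continuum Laplacian is
$$\chi(x/W)\big(\rho(y)-\rho(y-Y)\big)+R(x,y),$$
where $|R|\le CY/W^2$ and $R$ is supported in $[-W,W]\times[4,W]$.

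For fixed $Y$, the discrete Laplacian $\Delta\varphi_n(z)$ equals $n^{-2}$ times this function at $z/n$, up to $O(n^{-3})$. Apply the upper bound of Lemma 11 to the term $\rho(y)$, and the lower bound to the term $\rho(y-Y)$. For the term $R$, use $|u|\le C\log W$. This gives
$$\limsup_{n\to\infty}\sum_z\Delta\varphi_n(z)\,u(z)\le CW-cW\log Y+CY\log W.$$

Since $W=Y^2$, the right side is less than $-1$ for large $Y$. Fix such a $Y$, and then $L=L(W)$. By (10), for all large dyadic $n$,
$$\mathbb E[\mathbf 1_F\,h(\Delta\varphi_n)]\le-c^{2L+1}\tanh\lambda.$$
The right side is a negative constant, which contradicts (9).

**Hence (D) holds for all $q>4$ and $r\ge0$.**

## 6. Alternative (C) is impossible for q + r ≥ 51

Let $q,r$ be integers with $Q=q+r\ge51$, and assume (C).

**The case $q\ge2$.** Consider the Potts model on the torus $\mathbb Z^2/\langle(N,N),(N,-N)\rangle$, which has $2N^2$ vertices. The diagonal lines through vertices cut it into a $2N\times2N$ array of tiles, one for each edge. By the Markov property, the measure is reflection positive in these lines.

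We may therefore use the chessboard estimate [15]. It states that the probability of an intersection of events on distinct tiles is at most the product of their norms. The *norm* of an event is the probability that its reflected copies hold on all tiles, raised to the power $1/(4N^2)$.

Take the event $\{\sigma_x=1,\ \sigma_y\ne1\}$ on the tile of $xy$. Its reflections require colour 1 on one sublattice and forbid it on the other. These configurations have total weight $(Q-1)^{N^2}$, while the partition function is at least $Q^{2N^2}$. So the norm is at most
$$\epsilon=\Big(\frac{Q-1}{Q^2}\Big)^{1/4}<52^{-1/4}<\frac1{2.68}.$$

Under (C), the Gibbs state at $\beta_c$ is unique, so it is the limit of the torus measures. Call a simple dual circuit a *contour* if every edge crossing it has colour 1 at its inner end and another colour at its outer end. A given circuit of length $l$ is a contour with probability at most $\epsilon^l$.

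The connective constant of $\mathbb Z^2$ is at most $2.6792$ (Pönitz and Tittmann [16]). So at most $C\cdot 2.68^l$ dual circuits of length $l$ surround the origin. The probability that a contour surrounds $\Lambda_n$ therefore tends to zero.

On the other hand, (C) gives $\phi(\mathcal O_n\cap\mathcal O_{2n}^*\cap\mathcal O_{4n})\ge c$. On this event, two open circuits around $\Lambda_n$ lie in different clusters. With probability $q^{-2}$, the inner one is coloured 1 and the outer one is coloured 2. The colour-1 component of the inner circuit is then finite, and its outer boundary is a contour surrounding $\Lambda_n$. This is a contradiction.

**The case $q=1$.** The variables $2\cdot\mathbf 1[\sigma_x=1]-1$ form an Ising model with coupling $\beta/4$ and field $\beta-\frac12\log r$. By the classical results of Lee–Yang and Onsager–Yang, the Ising pressure has a kink exactly at zero field with coupling greater than $\frac12\log(1+\sqrt2)$. Our pressure therefore has a kink exactly when
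$$r>(1+\sqrt2)^4\approx33.97.$$

Under (C), however, $\phi^1_v$ has no infinite cluster for $v\le v_c$, and $\phi^0_v$ has no infinite dual cluster for $v\ge v_c$. By Section 2, the pressure is then differentiable everywhere. So (C) fails for $r\ge34$.

The pair $(q,r)=(1,33)$ has no kink, so 51 cannot be replaced by 34 in Theorem 2.

## 7. Proofs of Theorems 1 and 2

By Proposition 4 and Sections 5 and 6, alternative (D) holds under the hypotheses of either theorem.

Thus $\phi^0_{v_c}$ has exponentially decaying connections. Under $\phi^1_{v_c}$, dual connections decay exponentially. By the Borel–Cantelli lemma, $\phi^1_{v_c}$ has an infinite cluster and no infinite dual cluster. In particular $\phi^0_{v_c}\ne\phi^1_{v_c}$, so the pressure is not differentiable at $v_c$.

By (3), $\phi^1_v$ has no infinite cluster for $v<v_c$, and $\phi^0_v$ has no infinite dual cluster for $v>v_c$. So $\phi^0_v=\phi^1_v$ for every $v\ne v_c$, and the pressure is differentiable there. This proves Theorem 1, its conclusions for the parameters of Theorem 2, and parts 1 and 2 of Theorem 2.

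For $\beta\ge\beta_c$ and distinct visible colours $i,j$, the colouring rule gives
$$\mu^j(\sigma_0=j)-\mu^j(\sigma_0=i)=\phi^1_v(0\leftrightarrow\infty)>0.$$
This is part 3.

Finally, the ordered measures $\phi^0_{v_c}\le\phi^1_{v_c}$ are different, so their edge densities differ. The energy density of $\mu^{\rm free}$ at $\beta_c$ therefore exceeds that of each $\mu^j$ by
$$\frac{2}{1-e^{-\beta_c}}\Big(\phi^1_{v_c}(e\text{ open})-\phi^0_{v_c}(e\text{ open})\Big)>0.$$
This is part 4. ∎

## References

1. A. C. D. van Enter, G. Iacobelli, S. Taati, *Potts model with invisible colours: random-cluster representation and Pirogov–Sinai analysis*, Rev. Math. Phys. 24 (2012), 1250004; arXiv:1109.0189.
2. A. C. D. van Enter, G. Iacobelli, S. Taati, *First-order transition in Potts models with "invisible" states: rigorous proofs*, Prog. Theor. Phys. 126 (2011), 983–991.
3. R. Tamura, S. Tanaka, N. Kawashima, *Phase transition in Potts model with invisible states*, Prog. Theor. Phys. 124 (2010), 381–388.
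4. M. Krasnytska, P. Sarkanych, B. Berche, Yu. Holovatch, R. Kenna, *Potts model with invisible states: a review*, arXiv:2301.07523.
5. H. Duminil-Copin, V. Sidoravicius, V. Tassion, *Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$*, Comm. Math. Phys. 349 (2017), 47–107.
6. H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, V. Tassion, *Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$*, arXiv:1611.09877.
7. G. Ray, Y. Spinka, *A short proof of the discontinuity of phase transition in the planar random-cluster model with $q>4$*, arXiv:1904.10557.
8. H. Duminil-Copin, V. Tassion, *Renormalization of crossing probabilities in the planar random-cluster model*, arXiv:1901.08294.
9. R. J. Baxter, S. B. Kelland, F. Y. Wu, *Equivalence of the Potts model or Whitney polynomial with an ice-type model*, J. Phys. A 9 (1976), 397–406.
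10. E. Averous, H. Duminil-Copin, T. He, P. Lammers, I. Manolescu, *Conformal invariance of the six-vertex model's height function*, arXiv:2610.07454.
11. Z. Qiu, *Universal rotational invariance of two-point functions in cubic lattice models: Ising, Potts and $O(N)$*, arXiv:2611.35889.
12. OpenAI, *The Gaussian free field limit of integer Lipschitz heights with two-arc boundary data*, preprint (2026), github.com/openai/math.
13. R. Kotecký, S. B. Shlosman, *First-order phase transitions in large entropy lattice models*, Comm. Math. Phys. 83 (1982), 493–515.
14. G. Grimmett, *The Random-Cluster Model*, Springer, 2006.
15. J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, *Phase transitions and reflection positivity. I*, Comm. Math. Phys. 62 (1978), 1–34.
16. A. Pönitz, P. Tittmann, *Improved upper bounds for self-avoiding walks in $\mathbb Z^d$*, Electron. J. Combin. 7 (2000), R21.
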